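\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)}}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{propositionA}[theoremA]{Proposition}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\kk{\mathbf{k}}
\def\PP{\mathbb{P}}
\def\NN{\mathbb{N}}
\def\OO{\mathcal{O}}
\def\E{\mathcal{E}}
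\def\G{\mathcal{G}}
\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\HH{\mathrm{H}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\def\Pic{\mathrm{Pic}}
\def\Bs{\mathrm{Bs}}
\def\Hom{\mathrm{Hom}}
\def\Nm{\mathrm{Nm}}

\begin{document}

\title{Fujita's conjecture for morphisms\\ with one-dimensional fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon X\to Y$ be a projective morphism with fibers of dimension at most one, where $X$ is a smooth variety of any dimension over an algebraically closed field. We prove that $K_X+3A$ is $f$-very ample whenever $A$ is $f$-ample. In characteristic zero, the same method yields a theorem of Reider type in every dimension, and Fujita's conjecture for ample line bundles with finitely many base points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A line bundle of degree at least $2g+1$ on a smooth projective curve of genus $g$ is very ample. In \cite{Fujita}, Fujita proposed a generalization: if $A$ is ample on a smooth complex projective variety $X$ of dimension $n$, then $K_X+mA$ should be globally generated for $m\geq n+1$ and very ample for $m\geq n+2$. Reider proved both statements for surfaces in \cite{Reider}. Global generation in dimensions three, four and five was obtained by Ein--Lazarsfeld, Kawamata and Ye--Zhu; see \cite{EL,Kawamata,YZ}. In all dimensions, Angehrn and Siu separated distinct points with a bound on $m$ that is quadratic in $n$; see \cite{AS}.

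Much less is known about tangent vectors. Demailly and Siu proved that $2K_X+mA$ is very ample for some $m$ depending only on $n$ (see \cite{Demailly93,Siu}). To our knowledge, no such bound is available for $K_X+mA$ when $n\geq 3$. For threefolds, it would follow from a conjectural inequality on third Chern characters; see \cite{BBMT}. A bound is known if $A$ is globally generated (see \cite{Smith,Keeler} for arbitrary characteristic), or if its Seshadri constants are bounded below (see \cite[Theorem 5.1.17]{Lazarsfeld}). However, Miranda showed that Seshadri constants can be arbitrarily small, by using a very singular fiber in a family of curves; see \cite[Example 5.2.1]{Lazarsfeld}.

\bigskip

\emph{All varieties are defined over an algebraically closed field $\kk$, and $X$ always denotes a smooth variety of dimension $n\geq 1$. The characteristic of $\kk$ is arbitrary unless we specify it.}

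\subsection{Adjoint line bundles on families of curves}

Let $f\colon X\to Y$ be a projective morphism whose fibers have dimension at most $d$, and let $A$ be $f$-ample. The relative form of Fujita's conjecture asks whether $K_X+(d+1)A$ is $f$-generated and $K_X+(d+2)A$ is $f$-very ample. For adjoint bundles on Fano--Mori contractions, results in terms of the dimension of the fibers go back to Andreatta and Wi\'sniewski; see \cite{AW}.

We consider the case $d=1$, which contains Miranda's examples. If $X$ is a surface, the answer follows from Zariski's lemma and the curve embedding theorem of Catanese, Franciosi, Hulek and Reid \cite[Theorem 1.1]{CFHR}. The latter theorem requires a bound on the arithmetic genus of all generically Gorenstein subcurves of the fibers. If $n\geq 3$, these subcurves need not be local complete intersections, so neither an adjunction formula nor an intersection form is available for them. We are not aware of an earlier bound for relative very ampleness, even for morphisms from threefolds to surfaces.

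\subsection{Reduction via the Frobenius morphism}

For a proper subscheme $C\subset X$ of dimension one, we set $p_a(C)=1-\chi(\OO_C)$ and
\[
\nu(C)=2p_a(C)-2-K_X\cdot C.
\]
If $C$ is a local complete intersection, this is the degree of its normal bundle. By duality, if $K_X+L$ fails to separate a finite subscheme of a curve, then $\nu$ is almost as large as the degree of $L$ on some subcurve. We therefore need upper bounds for $\nu$.

In characteristic $p$, pulling back by the $e$-th Frobenius morphism multiplies $\nu$ by $q^n$, where $q=p^e$, whereas it multiplies the cycle of $C$ only by $q^{n-1}$. An estimate for $\nu$ that holds up to a constant multiple of the degree thus becomes exact in the limit. This way of isolating the top Chern character is classical in commutative algebra; see \cite{Dutta,Roberts}.

\subsection{The main results}

Our first theorem settles the relative conjecture for $d=1$, with no assumption on the singularities of $Y$ or of the fibers.

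\begin{theoremA}\label{thmA}
Let $f\colon X\to Y$ be a projective morphism of varieties whose fibers have dimension at most one. Let $r\geq 0$, and let $L$ be a line bundle such that $L\cdot \Gamma\geq r+1$ for every integral curve $\Gamma$ contracted by $f$. Then
\[
R^1f_*\big(\I_Z\otimes \OO_X(K_X+L)\big)=0
\]
for every finite subscheme $Z\subset X$ of length at most $r$. In particular, if $A$ is $f$-ample, then:
\begin{enumerate}
\item $R^1f_*\OO_X(K_X+A)=0$;
\item $K_X+mA$ is $f$-generated for $m\geq 2$;
\item $K_X+mA$ is $f$-very ample for $m\geq 3$.
\end{enumerate}
\end{theoremA}

The bound is optimal for every $r$, as one sees by taking for $X$ a smooth projective curve and $L=\OO_X(Z)$. Theorem \ref{thmA} holds in positive characteristic, where the absolute conjecture fails already for surfaces (see \cite{GZZ}). It rests on the following inequality.

\begin{propositionA}\label{propB}
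Assume that $X$ is quasi-projective. Let $s_1,\ldots,s_k$ be sections of line bundles $M_1,\ldots,M_k$ whose common zero scheme $W$ has dimension at most one. Let $C\subset W$ be a proper closed subscheme such that each $M_i$ is nef on $C$. Then
\[
2p_a(C)-2\leq (K_X+M_1+\cdots+M_k)\cdot C.
\]
In particular, $2p_a(C)-2\leq K_X\cdot C$ if $C$ is supported on a one-dimensional fiber of a projective morphism.
\end{propositionA}

On a surface, this says that $C\cdot(D-C)\geq 0$ if $D$ is nef and $0\leq C\leq D$. Proposition \ref{propB} thus extends Zariski's lemma, and the weak form of Ramanujam's connectedness lemma \cite{Ramanujam}, to curves of any codimension. It also gives cases of the absolute conjecture, with the bounds predicted by Fujita.

\begin{theoremA}\label{thmC}
Assume that $\mathrm{char}(\kk)=0$, that $X$ is projective and that $A$ is ample. Suppose that the base locus $\Bs|A|$, and all fibers of the morphism defined by $|A|$ on $X\setminus \Bs|A|$, have dimension at most one. Then $K_X+mA$ is globally generated for $m\geq n+1$ and very ample for $m\geq n+2$.

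In particular, Fujita's conjecture holds if $|A|$ has finitely many base points.
\end{theoremA}

Nadel's vanishing theorem separates a finite subscheme once it is contained in the zero-dimensional part of a multiplier subscheme. The next result allows the multiplier subscheme to be an arbitrarily singular curve. As in Reider's theorem, the only obstruction is a curve of small degree. We write $\ell$ for the length.

\begin{theoremA}\label{thmD}
Assume that $\mathrm{char}(\kk)=0$ and that $X$ is projective. Let $\fa\subset\OO_X$ be a non-zero ideal whose zero locus has dimension at most one, and let $M$ be a nef line bundle such that $\fa\otimes M$ is globally generated. Let $c>0$ be rational, let $L$ be a line bundle such that $L-cM$ is nef and big, and let $Z$ be a finite subscheme such that $\J(\fa^c)\subseteq \I_Z$.

If $\HH^0(X,K_X+L)\to \HH^0(Z,(K_X+L)_{|Z})$ is not surjective, then the subscheme defined by $\J(\fa^c)$ contains a curve $C$ such that
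\[
(L-cM)\cdot C\leq \ell(Z\cap C).
\]
\end{theoremA}

For $A$ ample and $x\in X$, let $\varepsilon_1(A;x)$ be the supremum of the ratios $s/k$ such that the sections of $kA$ vanishing to order at least $s$ at $x$ are not all zero and have a common zero locus of dimension at most one. This number is at least the Seshadri constant $\varepsilon(A;x)$, and it stays bounded below in Miranda's examples (see Remark \ref{rem:Miranda}).

\begin{corollaryA}\label{corE}
Assume that $\mathrm{char}(\kk)=0$, that $X$ is projective and that $A$ is ample.
\begin{enumerate}
\item\label{corE.1} If $m>2+(n+1)/\varepsilon_1(A;x)$, then $K_X+mA$ is generated at $x$ and separates the tangent vectors at $x$.
\item\label{corE.2} If the fibers of the Albanese morphism of $X$ have dimension at most one, then $2K_X+4A$ is globally generated and $3K_X+7A$ is very ample. If moreover $K_X$ is ample, then $9K_X$ is very ample.
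\end{enumerate}
\end{corollaryA}

We do not prove the absolute conjecture for an arbitrary ample line bundle, nor a bound depending only on $n$. Remark \ref{rem:limit} indicates where the method stops.

\subsection{Plan of the article}

Section \ref{sec:prelim} collects the facts that we use on one-dimensional sheaves and on multiplier ideals. In Section \ref{sec:duality}, we reduce the separation of finite subschemes to an upper bound for $\nu$. In Section \ref{sec:Frobenius}, we estimate $\nu$ by means of a filtration on the Frobenius thickenings of a curve. This gives two genus bounds in Section \ref{sec:genus}, from which we derive the statements above in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:genus}, the variety $X$ is quasi-projective.

\subsection{One-dimensional sheaves}

\begin{definition}
\begin{enumerate}
\item A \emph{curve} in $X$ is a non-empty proper closed subscheme of pure dimension one, without embedded points. It may be reducible and non-reduced. It is \emph{generically Gorenstein} if its local rings at its generic points are Gorenstein.
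\item Let $\G$ be a coherent sheaf on $X$ whose support is proper and of dimension at most one. Its cycle is $[\G]=\sum_\Gamma \ell(\G_{\eta_\Gamma})\,\Gamma$, where $\Gamma$ runs over the integral curves and $\eta_\Gamma$ is the generic point of $\Gamma$. We set
\[
\nu(\G)=-2\chi(\G)-K_X\cdot[\G].
\]
For a subscheme $C$, we write $M\cdot C=M\cdot[\OO_C]$ and $\nu(C)=\nu(\OO_C)$.
\end{enumerate}
\end{definition}

Here and in Proposition \ref{propB}, ``proper'' means proper over $\kk$. For $\G$ as above and $\E$ locally free, the Riemann--Roch formula reads
\begin{equation}\label{eq:RR}
\chi(\G\otimes\E)=\mathrm{rk}(\E)\,\chi(\G)+\det(\E)\cdot[\G].
\end{equation}

\begin{lemma}\label{lem:lowerbound}
Let $W\subset X$ be a closed subscheme of dimension at most one. There exists $b\geq 0$ such that $\chi(\G)\geq -b$ for every quotient $\G$ of $\OO_W$ with proper support.
\end{lemma}

\begin{proof}
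Embed $W$ as an open subscheme of a projective scheme $\overline{W}$ of dimension at most one. The support of $\G$ is closed in $\overline W$, so $\G$ is a quotient of $\OO_{\overline W}$. Since $\HH^2$ vanishes on $\overline W$, the space $\HH^1(\G)$ is a quotient of $\HH^1(\OO_{\overline W})$. We take $b=\dim\HH^1(\OO_{\overline W})$.
\end{proof}

A projective scheme $W$ of dimension one has a dualizing sheaf $\omega_W$, which satisfies
\[
\Hom(\G,\omega_W)\simeq \HH^1(W,\G)^\vee
\]
for every coherent sheaf $\G$; see \cite[III.7]{Hartshorne}. In particular, $\omega_W$ has no non-zero subsheaf with finite support. For a curve $C\subset W$, the sheaf $\omega_C$ is the subsheaf of $\omega_W$ annihilated by the ideal of $C$. As $C$ is Cohen--Macaulay, we have $\chi(\omega_C)=-\chi(\OO_C)$. At a generic point $\eta$ of $C$, the stalk of $\omega_C$ is the canonical module of the Artinian ring $\OO_{C,\eta}$, so it has the same length as this ring.

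\subsection{Multiplier ideals and their reductions}

In characteristic zero, we denote by $\J(\fa^c)$ the multiplier ideal of a non-zero ideal $\fa$ with rational exponent $c>0$. It is trivial outside the zero locus of $\fa$, it increases with $\fa$, and $\J(\fm_x^{n+1})=\fm_x^2$.

\begin{theorem}[{Nadel vanishing, \cite[Corollary 9.4.15]{Lazarsfeld}}]\label{thm:Nadel}
Assume that $\mathrm{char}(\kk)=0$ and that $X$ is projective. If $\fa\otimes M$ is globally generated and $L-cM$ is nef and big, then $\HH^i(X,\J(\fa^c)\otimes\OO_X(K_X+L))=0$ for $i>0$.
\end{theorem}

In characteristic $p$, for a power $q$ of $p$ and an ideal $\I$, we denote by $\I^{[q]}$ the ideal generated by the $q$-th powers of the local sections of $\I$.

\begin{theorem}[{\cite[Theorem 6.8]{HY} and \cite[\S 2]{BMS}}]\label{thm:HY}
Assume that $\mathrm{char}(\kk)=0$. Fix $c$, and spread out $X$, $\fa$ and $\J=\J(\fa^c)$ over a finitely generated subring $R\subset\kk$. Then for every closed point $t$ of a dense open subset of $\mathrm{Spec}(R)$, and every power $q$ of the residue characteristic of $t$, we have
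\[
\fa_t^{\lceil cq\rceil}\subseteq \J_t^{[q]}.
\]
\end{theorem}

Indeed, the first reference identifies $\J_t$ with the test ideal $\tau(\fa_t^c)$. By the second one, this test ideal contains, for every $q$, the smallest ideal $\fb$ such that $\fa_t^{\lceil cq\rceil}\subseteq \fb^{[q]}$.

\section{First reduction step: towards generically Gorenstein curves}\label{sec:duality}

The argument of this section is the ``automatic adjunction'' of \cite[\S 2]{CFHR}. We include it because our schemes may have embedded points.

\begin{lemma}\label{lem:adjunction}
Let $W\subset X$ be a proper closed subscheme of dimension at most one, let $Z\subset W$ be a finite subscheme, possibly empty, with ideal $\I\subseteq\OO_W$, and let $P=K_X+L$. If $\HH^1(W,\I\otimes P)\neq 0$, then there exists a generically Gorenstein curve $C\subset W$ such that
\[
L\cdot C\leq \nu(C)+\ell(Z\cap C).
\]
\end{lemma}

\begin{proof}
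The scheme $W$ has dimension one, and duality gives a non-zero morphism $u\colon \I\otimes P\to\omega_W$. Let $\G$ be its image, and let $C\subset W$ be defined by the annihilator of $\G$. The sheaf $\G$ has no non-zero subsheaf with finite support. The same holds for $\OO_C$, which acts faithfully on $\G$. Hence $C$ is a curve and $\G\subseteq\omega_C$.

Outside $Z$, the sheaf $\I\otimes P$ is invertible, so its two quotients $\G$ and $\I\OO_C\otimes P$ coincide there. Neither of them has a non-zero subsheaf with finite support, so they coincide everywhere. By \eqref{eq:RR},
\[
\chi(\G)=\chi(\OO_C)+P\cdot C-\ell(Z\cap C).
\]
At a generic point $\eta$ of $C$, we get an injection $\OO_{C,\eta}\simeq\G_\eta\subseteq\omega_{C,\eta}$ between modules of the same length. Therefore $\OO_{C,\eta}$ is Gorenstein, and $\omega_C/\G$ has finite support. It follows that $\chi(\G)\leq\chi(\omega_C)=-\chi(\OO_C)$, which is the required inequality.
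\end{proof}

\begin{corollary}\label{cor:adjunction}
Let $Z\subset W$ and $P$ be as in Lemma \ref{lem:adjunction}. Assume that $\HH^1(X,\I_W\otimes P)=0$ and that $\HH^0(X,P)\to\HH^0(Z,P_{|Z})$ is not surjective. Then there exists a generically Gorenstein curve $C\subset W$ such that $L\cdot C\leq \nu(C)+\ell(Z\cap C)$.
\end{corollary}

\begin{proof}
Every section of $P_{|W}$ extends to $X$, so $\HH^0(W,P_{|W})\to\HH^0(Z,P_{|Z})$ is not surjective. Thus $\HH^1(W,\I\otimes P)\neq0$ and Lemma \ref{lem:adjunction} applies.
\end{proof}

\section{Second reduction step: towards Frobenius thickenings}\label{sec:Frobenius}

In this section, $\kk$ has characteristic $p>0$, the integer $q=p^e$ is a power of $p$, and $F\colon X\to X$ is the $e$-th iterate of the absolute Frobenius morphism. Since $X$ is smooth, $F$ is finite and flat of degree $q^n$.

\subsection{The scaling formula}

The following formula is well known; see e.g.\ \cite{Kurano}.

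\begin{lemma}\label{lem:det}
We have $2\det(F_*\OO_X)\sim (q^n-q^{n-1})K_X$.
\end{lemma}

\begin{proof}
For a line bundle $M$, we have $\det(F_*M)\simeq\det(F_*\OO_X)\otimes\Nm_F(M)$. A local unit $u$ satisfies $u^q=F^*u$, so $\Nm_F(u)^q=u^{q^n}$, and hence $\Nm_F(u)=u^{q^{n-1}}$. Applying this to transition functions gives $\Nm_F(M)\simeq M^{\otimes q^{n-1}}$. Duality for the finite morphism $F$ gives $(F_*\OO_X)^\vee\simeq F_*\OO_X((1-q)K_X)$. Taking determinants, we obtain
\[
-\det(F_*\OO_X)\sim\det(F_*\OO_X)+q^{n-1}(1-q)K_X.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:scaling}
Let $\G$ be a coherent sheaf whose support is proper and of dimension at most one. Then
\[
[F^*\G]=q^{n-1}[\G]\qquad\text{and}\qquad \nu(F^*\G)=q^n\nu(\G).
\]
\end{proposition}

\begin{proof}
The local ring of $X$ at the generic point of an integral curve is regular of dimension $n-1$. If $\fm$ is its maximal ideal, then $\fm^{[q]}$ has colength $q^{n-1}$. The first equality follows, since $F$ is flat.

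As $F$ is finite and $\kk$ is perfect, $F_*$ preserves Euler characteristics. The projection formula, \eqref{eq:RR} and Lemma \ref{lem:det} then give
\[
\chi(F^*\G)=\chi(\G\otimes F_*\OO_X)=q^n\chi(\G)+\frac{q^n-q^{n-1}}{2}\,K_X\cdot[\G].
\]
Together with $K_X\cdot[F^*\G]=q^{n-1}K_X\cdot[\G]$, this is the second equality.
\end{proof}

\subsection{The monomial filtration}\label{sub:filtration}

We fix sections $s_i\in\HH^0(X,M_i)$, for $i=1,\ldots,k$, whose common zero scheme $W$ has dimension at most one. We also fix a proper closed subscheme $C\subset X$ whose support lies in $W$. Let $C_q$ be the subscheme defined by $\I_C^{[q]}$, so that $\OO_{C_q}=F^*\OO_C$.

Order $\NN^k$ first by the degree $|\alpha|=\alpha_1+\cdots+\alpha_k$, and then lexicographically. This order is compatible with addition, and every element has finitely many predecessors. We denote by $e_1,\ldots,e_k$ the standard basis, and we set $s^\alpha=\prod_i s_i^{\alpha_i}$ and $M_\alpha=\sum_i\alpha_iM_i$. Let $\fb_{\geq\alpha}$ (resp.\ $\fb_{>\alpha}$) be the ideal of $\OO_{C_q}$ generated by the local equations of the $s^\beta$ with $\beta\geq\alpha$ (resp.\ $\beta>\alpha$). These ideals form a finite filtration of $\OO_{C_q}$, because the $s_i$ are nilpotent on $C_q$. We define
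\[
\G_\alpha=(\fb_{\geq\alpha}/\fb_{>\alpha})\otimes M_\alpha.
\]
These sheaves depend on $q$.

\begin{lemma}\label{lem:filtration}
The sheaves $\G_\alpha$ have the following properties:
\begin{enumerate}
\item\label{fil.1} $\G_\alpha$ is a quotient of $\OO_W$, generated by the class of $s^\alpha$, and $\G_{\alpha+e_i}$ is a quotient of $\G_\alpha$.
\item\label{fil.2} $\sum_\alpha[\G_\alpha]=q^{n-1}[\OO_C]$.
\item\label{fil.3} There exists a constant $\gamma$, independent of $q$, such that
\[
q^n\nu(C)\leq 2\sum_\alpha M_\alpha\cdot[\G_\alpha]+\gamma\, q^{n-1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1): The class of $s^\alpha$ is a global section that generates $\G_\alpha$. It is annihilated by the local equations of each $s_i$, since $\alpha+e_i>\alpha$. Multiplication by a local equation of $s_i$ sends $\fb_{\geq\alpha}$ into $\fb_{\geq\alpha+e_i}$, and $\fb_{>\alpha}$ into $\fb_{>\alpha+e_i}$. Hence $s_i$ induces a morphism $\G_\alpha\to\G_{\alpha+e_i}$, which sends the generator to the generator.

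(2): Cycles are additive in filtrations, so this follows from Proposition \ref{prop:scaling}.

(3): By \eqref{eq:RR},
\[
\chi(\OO_{C_q})=\sum_\alpha\chi(\G_\alpha)-\sum_\alpha M_\alpha\cdot[\G_\alpha].
\]
Fix an ample line bundle $H$ on $X$, and let $b$ be the constant attached to $W$ by Lemma \ref{lem:lowerbound}. By \ref{fil.2}, at most $q^{n-1}(H\cdot C)$ of the sheaves $\G_\alpha$ have a one-dimensional support. Each of them satisfies $\chi(\G_\alpha)\geq-b$ by \ref{fil.1}, and the other ones satisfy $\chi(\G_\alpha)\geq0$. Thus $\sum_\alpha\chi(\G_\alpha)\geq -b\,q^{n-1}(H\cdot C)$. On the other hand, Proposition \ref{prop:scaling} gives
\[
q^n\nu(C)=\nu(C_q)=-2\chi(\OO_{C_q})-q^{n-1}K_X\cdot C.
\]
We may therefore take $\gamma=(2bH-K_X)\cdot C$.
\end{proof}

\section{Bounds on the arithmetic genus}\label{sec:genus}

It remains to estimate the sum in Lemma \ref{lem:filtration} \ref{fil.3}. In the two situations below, we show that the average exponent is at most half of the largest possible one.

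\subsection{Subschemes of intersections of nef divisors}

\begin{proposition}\label{prop:nef}
Let $s_i\in\HH^0(X,M_i)$, for $i=1,\ldots,k$, have a common zero scheme $W$ of dimension at most one. Let $C\subset W$ be a proper closed subscheme on which each $M_i$ is nef. Then $\nu(C)\leq\sum_iM_i\cdot C$.
\end{proposition}

\begin{proof}
Assume first that $\kk$ has characteristic $p$, and use the notation of \S\ref{sub:filtration}. Since $s_i$ vanishes on the scheme $C$, its power $s_i^q$ vanishes on $C_q$. Hence $\G_\alpha=0$ unless $\alpha\in\{0,\ldots,q-1\}^k$.

Fix $i$, and fix all the coordinates of $\alpha$ except $\alpha_i=j$. The numbers $d_j=M_i\cdot[\G_\alpha]$ satisfy $d_0\geq d_1\geq\cdots\geq d_{q-1}$, by Lemma \ref{lem:filtration} \ref{fil.1} and because $M_i$ is nef on $C$. Pairing $j$ with $q-1-j$, we get $\sum_j jd_j\leq\frac{q-1}{2}\sum_jd_j$. We now sum over the other coordinates and use Lemma \ref{lem:filtration} \ref{fil.2}:
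\[
\sum_\alpha\alpha_i\,M_i\cdot[\G_\alpha]\leq\frac{q-1}{2}\,q^{n-1}\,M_i\cdot C.
\]
By Lemma \ref{lem:filtration} \ref{fil.3}, it follows that
\[
\nu(C)\leq\frac{q-1}{q}\sum_iM_i\cdot C+\frac{\gamma}{q},
\]
and we let $q$ tend to infinity.

Assume now that $\mathrm{char}(\kk)=0$. Spread out $X$, the $M_i$, the $s_i$, the scheme $C$ and its reduced irreducible components over a finitely generated subring $R\subset\kk$. After localizing $R$, we may assume the following. The model of $X$ is smooth with geometrically integral fibers, and the model of $W$ has fibers of dimension at most one. The models of $C$ and of its components are projective and flat. The latter have geometrically integral fibers, and they cover the former. Euler characteristics and degrees are then constant on $\mathrm{Spec}(R)$. A geometric fiber over a closed point thus satisfies the same hypotheses, with the same values of $\nu(C)$ and $M_i\cdot C$, and the first case applies.
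\end{proof}

\subsection{Subcurves of multiplier subschemes}

Here the monotonicity used above is replaced by duality.

\begin{lemma}\label{lem:Gorenstein}
Let $S$ be an Artinian Gorenstein local ring and let $\fa\subset S$ be an ideal such that $\fa^N=0$, with $N\geq1$. Then $\sum_{j\geq1}\ell(\fa^j)\leq\frac{N-1}{2}\,\ell(S)$.
\end{lemma}

\begin{proof}
For $1\leq j\leq N-1$, the ideal $\fa^{N-j}$ lies in the annihilator of $\fa^j$. As $S$ is Gorenstein, this annihilator has length $\ell(S)-\ell(\fa^j)$. Hence $\ell(\fa^j)+\ell(\fa^{N-j})\leq\ell(S)$, and we sum over $j$.
\end{proof}

\begin{proposition}\label{prop:multiplier}
Assume that $\mathrm{char}(\kk)=0$. Let $\fa$ be a non-zero ideal whose zero locus has dimension at most one, and such that $\fa\otimes M$ is globally generated. Let $C$ be a generically Gorenstein curve on which $M$ is nef. If $\J(\fa^c)\subseteq\I_C$, then $\nu(C)\leq c\,M\cdot C$.
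\end{proposition}

\begin{proof}
Choose sections $s_1,\ldots,s_k$ of $M$ that generate $\fa\otimes M$. We reduce to characteristic $p$ as in the proof of Proposition \ref{prop:nef}. The Gorenstein locus of a flat family is open, so $C$ remains generically Gorenstein after localizing $R$. By Theorem \ref{thm:HY}, we may also assume that
\[
\fa^{\lceil cq\rceil}\subseteq\I_C^{[q]}
\]
for every power $q$ of $p$.

We apply \S\ref{sub:filtration} with $M_i=M$ for all $i$. If $\alpha$ is the smallest element of degree $j$, then $\fb_{\geq\alpha}=\fa^j\OO_{C_q}$. Therefore
\[
\sum_\alpha|\alpha|\,[\G_\alpha]=\sum_{j\geq1}[\fa^j\OO_{C_q}].
\]
Let $\eta$ be a generic point of $C$. The flat morphism $F$ pulls back the minimal free resolution of $\OO_{C,\eta}$ over $\OO_{X,\eta}$ to the minimal free resolution of $\OO_{C_q,\eta}$. The last term has rank one in both cases, so $\OO_{C_q,\eta}$ is Gorenstein. We apply Lemma \ref{lem:Gorenstein} to this ring with $N=\lceil cq\rceil$, and we note that $N-1\leq cq$. Since $M$ is nef on $C$, we obtain
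\[
\sum_\alpha M_\alpha\cdot[\G_\alpha]\leq\frac{cq}{2}\,M\cdot C_q=\frac{c\,q^n}{2}\,M\cdot C.
\]
Lemma \ref{lem:filtration} \ref{fil.3} now gives $\nu(C)\leq c\,M\cdot C+\gamma/q$, and we let $q$ tend to infinity.
\end{proof}

\begin{remark}\label{rem:limit}
The hypothesis on the dimension of the zero locus enters through Lemma \ref{lem:lowerbound}. That lemma fails for surfaces: if $\Gamma^2>0$ on a smooth projective surface, then $\chi(\OO_{j\Gamma})$ decreases quadratically in $j$. Such terms can contribute to the order $q^n$ in the proof of Lemma \ref{lem:filtration}. This is why our argument does not cover fibers or base loci of dimension two.
\end{remark}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Proposition \ref{propB}]
The first statement is Proposition \ref{prop:nef}. For the second one, let $C$ be supported on the one-dimensional fiber of a projective morphism $f\colon X\to Y$ over $y$. We may assume that $Y$ is affine. For $j$ large enough, $C$ lies in the subscheme defined by $\fm_y^j\OO_X$. This is the zero scheme of finitely many regular functions, so the first statement applies with all the $M_i$ trivial.
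\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The statement is local on $Y$, so we may assume that $Y$ is affine. Set $P=K_X+L$, and suppose that $R^1f_*(\I_Z\otimes P)$ is non-zero at a closed point $y$. Let $X_j$ be the subscheme defined by $\fm_y^j\OO_X$. By the theorem on formal functions,
\[
\HH^1(X_j,\I_Z\otimes\OO_{X_j}\otimes P)\neq0
\]
for some $j$. The kernel of the surjection $\I_Z\otimes\OO_{X_j}\to\I_Z\OO_{X_j}$ has finite support, so $\HH^1(X_j,\I_Z\OO_{X_j}\otimes P)\neq0$. Lemma \ref{lem:adjunction}, applied to $Z\cap X_j\subset X_j$, gives a curve $C\subset X_j$ such that $L\cdot C\leq\nu(C)+r$. But $\nu(C)\leq0$ by Proposition \ref{propB}, whereas $L\cdot C\geq r+1$. This contradiction proves the vanishing.

Taking $r=0$ gives (1). In general, the vanishing shows that $f_*P\to f_*(P_{|Z})$ is surjective for every $Z$ of length at most $r$. For $r=1$, this means that $P$ is $f$-generated, which gives (2). For $r=2$, the induced $Y$-morphism $X\to\PP(f_*P)$ is proper, injective and unramified. It is therefore a closed immersion, which gives (3).
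\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The case $n=1$ is classical, so we assume that $n\geq2$. For a finite subscheme $Z$, let $V_Z\subseteq\HH^0(X,A)$ be the space of sections vanishing on $Z$. For a point $x$, the base locus of $V_x$ is the union of $\Bs|A|$ and of at most one fiber of the morphism defined by $|A|$. It thus has dimension at most one. We will also use that if a linear system has a base locus of dimension at most $d$, then $n-d$ general members meet in dimension at most $d$.

Let $Z$ have length $r\in\{1,2\}$ and let $m\geq n+r$. Set $P=K_X+mA$, and suppose that $\HH^0(X,P)\to\HH^0(Z,P_{|Z})$ is not surjective. We distinguish two cases.

\medskip

(i) Assume that $V_Z=V_x$ for some $x\in Z$; this is automatic if $r=1$. Then $n-1$ general elements of $V_Z$ cut out a complete intersection curve $W$ containing $Z$. The Koszul resolution of $\I_W$ and Kodaira vanishing give $\HH^1(X,\I_W\otimes P)=0$. By Corollary \ref{cor:adjunction} and Proposition \ref{prop:nef}, there exists a curve $C\subset W$ such that
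\[
mA\cdot C\leq(n-1)A\cdot C+r.
\]
This is impossible, since $m-n+1\geq r+1$ and $A\cdot C\geq 1$.

\medskip

(ii) Otherwise, $r=2$. Write the support of $Z$ as $\{x,y\}$, with $x=y$ if $Z$ is not reduced. Then $V_Z$ is a hyperplane in both $V_x$ and $V_y$. The base locus of $V_x$ is the intersection of the base locus of $V_Z$ with an ample divisor, so the base locus of $V_Z$ has dimension at most two. Hence $n-2$ general elements of $V_Z$ cut out a complete intersection surface $T$ containing $Z$.

Choose general sections $u\in V_x$ and $v\in V_y$. Neither of them vanishes on $Z$, nor on a component of $T$. Their product vanishes on $Z$, because $\fm_x\fm_y\subseteq\I_Z$. Thus $W=T\cap\mathrm{div}(uv)$ is a complete intersection curve containing $Z$, and the classes of its equations add up to $nA$. As in (i), we have $\HH^1(X,\I_W\otimes P)=0$, and we obtain a curve $C\subset W$ such that
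\[
2A\cdot C\leq(m-n)A\cdot C\leq\ell(Z\cap C)\leq2.
\]
It follows that $Z\subset C$ and $A\cdot C=1$. As $C$ has no embedded points, it is integral. Since $uv$ vanishes on $C$, one of $u$ and $v$ vanishes on $C$, and hence on $Z$. This is a contradiction.

\medskip

Finally, assume that $\Bs|A|$ is finite, and let $\Phi$ be the closure of a fiber of the morphism defined by $|A|$. A hyperplane that avoids the image of this fiber gives an ample divisor meeting $\Phi$ only in base points. Hence $\dim\Phi\leq1$, and the hypothesis of the theorem is satisfied.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
The subscheme $W$ defined by $\J(\fa^c)$ contains $Z$ and has dimension at most one. By Theorem \ref{thm:Nadel} and Corollary \ref{cor:adjunction}, it contains a generically Gorenstein curve $C$ such that $L\cdot C\leq\nu(C)+\ell(Z\cap C)$. By Proposition \ref{prop:multiplier}, we have $\nu(C)\leq c\,M\cdot C$.
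\end{proof}

\begin{proof}[Proof of Corollary \ref{corE}]
(1): Choose $k$ and $s$ as in the definition of $\varepsilon_1(A;x)$, such that $m-(n+1)k/s>2$. Let $\fa\subseteq\fm_x^s$ be the base ideal of $\HH^0(X,\fm_x^s\otimes\OO_X(kA))$, and set $M=kA$ and $c=(n+1)/s$. Then $\J(\fa^c)\subseteq\J(\fm_x^{n+1})=\fm_x^2$. Moreover, $mA-cM$ is ample, of degree greater than $2$ on every curve. By Theorem \ref{thmD}, the sections of $K_X+mA$ separate every subscheme of length two supported at $x$.

(2): We combine Theorem \ref{thmA} with the method of Pareschi and Popa \cite[\S2]{PP}. Let $a\colon X\to B$ be the Albanese morphism. For $\xi\in\Pic^0(B)$, we still write $\xi$ for its pullback to $X$. We say that a coherent sheaf $\G$ on $X$ satisfies $(\star)$ if it is $a$-generated, if $R^1a_*\G=0$, and if $\HH^i(X,\G\otimes\xi)=0$ for all $i>0$ and all $\xi$. In this case, the twists $a_*\G\otimes\xi$ have no higher cohomology, so $a_*\G$ is continuously globally generated by \cite[Proposition 2.13]{PP}. Since $\G$ is $a$-generated, it follows that for every non-empty open subset $U\subseteq\Pic^0(B)$, the morphism
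\[
\bigoplus_{\xi\in U}\HH^0(X,\G\otimes\xi)\otimes\xi^{-1}\longrightarrow\G
\]
is surjective.

If $\G$ and a line bundle $P$ satisfy $(\star)$, then $\G\otimes P$ is globally generated. Indeed, let $y\in X$, and let $U$ be the set of $\xi$ such that $P\otimes\xi^{-1}$ is generated at $y$. This set is non-empty by the surjectivity above, applied to $P$. It is open, because the spaces $\HH^0(X,P\otimes\xi^{-1})$ form a vector bundle over $\Pic^0(B)$. The products of sections of $\G\otimes\xi$ and of $P\otimes\xi^{-1}$, for $\xi\in U$, then generate $\G\otimes P$ at $y$.

Now let $A_1,A_2,A_3$ be ample line bundles of degree at least $2$ on every curve contracted by $a$, and set $P_i=K_X+A_i$. By Theorem \ref{thmA} and Kodaira vanishing, all the twists $P_i\otimes\xi$ satisfy $(\star)$. Hence $2P_1$ is globally generated, and so are all the twists of $Q=P_1+P_2$. Taking $A_1=2A$, we see that $2K_X+4A$ is globally generated.

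Since $P_1$ is nef, $Q-K_X=P_1+A_2$ is ample. Assume that it has degree at least $3$ on every contracted curve, and let $x\in X$. By Theorem \ref{thmA}, we have $R^1a_*(\fm_x\otimes Q)=0$ and $Q$ is $a$-very ample, so $\fm_x\otimes Q$ is $a$-generated. Each $Q\otimes\xi$ is globally generated and has no higher cohomology, so $\fm_x\otimes Q\otimes \xi$ has no higher cohomology either. Thus $\fm_x\otimes Q$ satisfies $(\star)$, and $\fm_x\otimes Q\otimes P_3$ is globally generated. As this holds for every $x$, the line bundle $P_1+P_2+P_3$ is very ample. We conclude by taking $(A_1,A_2,A_3)=(2A,3A,2A)$, and $(2K_X,2K_X,2K_X)$ when $K_X$ is ample.
\end{proof}

\begin{remark}\label{rem:Miranda}
Corollary \ref{corE} \ref{corE.1} gives a uniform bound in situations where the Seshadri constant does not. For every $\mu$, Miranda's construction provides a smooth projective surface $S\to\PP^1$ with an integral fiber having a point of multiplicity $\mu$, and an ample line bundle $A_0$ of degree one on the fibers. Let $n\geq 2$, and consider
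\[
f\colon X=S\times\PP^{n-2}\to\PP^1\times\PP^{n-2},\qquad A=\mathrm{pr}_S^*A_0+f^*\OO(1,1).
\]
If $x$ lies above the point of multiplicity $\mu$, then $\varepsilon(A;x)\leq1/\mu$. On the other hand, take $k$ such that $kA_0$ is globally generated, and multiply its sections by $k$-th powers of sections of $\OO(1,1)$ vanishing at $f(x)$. We get sections of $kA$ that vanish to order at least $k$ at $x$, and whose common zero locus is the fiber of $f$ through $x$. Hence $\varepsilon_1(A;x)\geq1$.
\end{remark}

\end{document}
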